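\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\td}{{\rm td}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kc}{\mathcal{C}}
\newcommand{\ke}{\mathcal{E}}
\newcommand{\kf}{\mathcal{F}}
\newcommand{\kh}{\mathcal{H}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}

\begin{document}

\title{The Beauville--Voisin ring of a twisted K3 surface}
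\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every derived equivalence between twisted complex projective K3 surfaces is shown to preserve the Beauville--Voisin ring, and the Mukai vector of every rigid twisted complex is shown to lie in this ring. In other words, the twisted Beauville--Voisin class is the ordinary one. There are no assumptions on the Picard number, the degree, or the Brauer class. The proof computes one zero-cycle on a hyperk\"ahler manifold by means of two different Lagrangian fibrations. It uses Voisin's description of O'Grady's filtration \cite{V2}, the work of Bayer and Macr\`\i\ on moduli spaces \cite{BM1,BM2}, and a theorem of Rie\ss\ \cite{Ri}.
\end{abstract}

\maketitle

\section{Introduction}

The rational Chow ring of a complex projective K3 surface $X$ decomposes as
$$\CH^*(X)=R(X)\oplus A(X).$$
Here $A(X)$ is the group of zero-cycles of degree zero, which is infinite-dimensional by Mumford's theorem \cite{Mum}. The finite-dimensional summand $R(X)$ is spanned by $[X]$, the divisor classes, and the class $c_X$ of any point on a rational curve. It has the following property \cite{BV}.

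\medskip

\noindent{\bf Theorem (Beauville--Voisin).} {\it The subspace $R(X)$ is closed under intersection product and contains ${\rm c}_2(X)$.}

\medskip

The derived category $\Db(X)$ determines $A(X)$, as the numerically trivial part of its Grothendieck group. Less obviously, it also determines the complement $R(X)$. Huybrechts \cite{H2} showed, for Picard number at least two, that Mukai vectors of spherical objects lie in $R(X)$, and deduced that derived equivalences preserve this ring. Voisin \cite{V2} removed the assumption on the Picard number. More generally, consider O'Grady's filtration \cite{OG} by the sets
$$S_d(X):=\{[x_1]+\cdots+[x_d]-d\,c_X\mid x_i\in X\}\subset A(X).$$
Let $z(E)$ be the component in $A(X)$ of $v^\CH(E):=\ch(E)\sqrt{\td(X)}$, and let $d(E):=\frac12\dim\Ext^1(E,E)$. Then $z(E)\in S_{d(E)}(X)$ for all $E\in\Db(X)$, by the work of O'Grady, Voisin, and Shen--Yin--Zhao \cite{OG,V2,SYZ}.

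The same questions arise for a twisted K3 surface $(X,\alpha)$, where $\alpha\in{\rm Br}(X)$. Twists appear as soon as a moduli space of sheaves is not fine, and every isogeny of K3 surfaces is a composition of twisted derived equivalences \cite{H3}. However, for $\alpha\ne0$ there are no twisted line bundles, and often no spherical objects at all, so the proofs above have no starting point. Chen, Li, Zhang, and Zhang \cite{CLZZ} extended the theory to the twisted case by introducing a \emph{twisted Beauville--Voisin class}. In our notation, this amounts to replacing $z(E)$ by
$$z(E)-\rk(E)\,\delta(X,\alpha)$$
for a certain class $\delta(X,\alpha)\in A(X)$. For surfaces defined over $\bar\QQ$, the Bloch--Beilinson conjecture predicts that this correction vanishes. To our knowledge, its vanishing has remained open. We prove that $\delta(X,\alpha)=0$ for all $(X,\alpha)$ and obtain the following results.

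\medskip

\noindent{\bf Theorem 1.} {\it Let $\Phi:\Db(X,\alpha)\iso\Db(X',\alpha')$ be an exact $\CC$-linear equivalence between twisted complex projective K3 surfaces. Then the induced map $\Phi^\CH:\CH^*(X)\iso\CH^*(X')$ satisfies
$$\Phi^\CH(R(X))=R(X')\quad\text{and}\quad\Phi^\CH(S_d(X))=S_d(X')\ \text{ for all }d.$$}

\noindent{\bf Theorem 2.} {\it If $E\in\Db(X,\alpha)$ is rigid, i.e.\ $\Ext^1(E,E)=0$, then $v^\CH(E)\in R(X)$. In particular, ${\rm c}_2(\mathcal A)\in\ZZ c_X$ for every Azumaya algebra $\mathcal A$ on $X$ with $H^1(X,\mathcal A)=0$.}

\medskip

Both are deduced from a bound for arbitrary complexes. Denote by $r(X,\alpha)>0$ the greatest common divisor of the ranks of all twisted Mukai vectors of square $0$ or $-2$. For example, $r(X,0)=1$.

\medskip

\noindent{\bf Theorem 3.} {\it Let $E\in\Db(X,\alpha)$ and let $k$ be a positive integer such that $r(X,\alpha)$ divides $k\cdot\rk(E)$. Then $z(E)\in S_{k\,d(E)}(X)$.}

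\medskip

Our argument thus gives O'Grady's sharp bound only for ranks divisible by $r(X,\alpha)$. It does show that any sharp bound which holds after a correction $\rk(E)\,\delta'$ holds without it, see Remark \ref{rem:unique}. The results of \cite{CLZZ} are not used in the proofs. For what is known about the action of equivalences on the summand $A(X)$ we refer to \cite{CL,FV,H3}.

\medskip

The dimension counts of O'Grady and Voisin compare objects of equal rank. In Section \ref{sec:orbits} we give a version for twisted sheaves. It produces the class $\delta(X,\alpha)$, but cannot detect whether this class is zero. Section \ref{sec:reduction} reduces all three theorems to a statement about one Fourier--Mukai partner $(X',\alpha')$ of a surface of Picard number one.

The rest of the paper proves this statement. A moduli space $M$ of one-dimensional twisted sheaves is fibred over a linear system. In Section \ref{sec:pencil} we show that the Brauer class has no effect on tautological cycles over a pencil. As a consequence, $z(W)$ can be read off from a zero-cycle on $M$ for any twisted object $W$, also of non-zero rank. In Section \ref{sec:two} we choose $M$ and $X'$ such that, outside codimension three, $M$ is also a moduli space of one-dimensional sheaves on $(X',\alpha')$. The zero-cycle can then be computed on either surface.

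\medskip

\noindent{\bf Notation.} Chow groups have rational coefficients. By Roitman's theorem, this loses nothing for zero-cycles on K3 surfaces. Twisted Chern characters are defined by lifting $\alpha$ to $H^2(X,\mu_n)$. Then $E^{\otimes n}$ is untwisted and, in positive rank, $\ch(E)$ is the $n$-th root of $\ch(E^{\otimes n})$, see \cite[\S2]{H3}. Another lift multiplies $\ch$ by the exponential of a rational divisor class. By \cite{BV}, the class
$$z(E)=\ch_2(E)-\deg(\ch_2(E))\,c_X$$
is therefore independent of the lift. It is additive and invariant under tensor product with line bundles.

The numerical Mukai vectors $v(E)$ form an even lattice $N(X,\alpha)$ of signature $(2,\rho(X))$, with pairing $(v(E),v(F))=-\chi(E,F)$. By \cite{CS} every equivalence $\Phi$ is of Fourier--Mukai type, and $\Phi^\CH$ is characterized by $\Phi^\CH(v^\CH(E))=v^\CH(\Phi(E))$. It maps $A(X)$ onto $A(X')$.

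\section{Orbits of twisted sheaves}\label{sec:orbits}

We begin by collecting the facts that will be used. Write $S_d=S_d(X)$.

\smallskip

{\bf i)} One has $S_d+S_{d'}\subset S_{d+d'}$, and $S_d$ is invariant under multiplication by rational numbers \cite[\S1]{OG}.

\smallskip

{\bf ii)} If $N>d$ and the effective cycles of class $a+Nc_X$, with $a\in A(X)$, contain a subvariety of ${\rm S}^N(X)$ of dimension at least $N-d$, then $a\in S_d$ \cite[Thm.\ 2.1]{V2}.

\smallskip

{\bf iii)} Let $w\in N(X,\alpha)$ be primitive of positive rank with $w^2\ge-2$. For a generic polarization there are stable twisted sheaves with Mukai vector $w$. If $w^2=0$, their moduli space is a K3 surface $Y$ and the twisted universal sheaf induces an equivalence $\Db(Y,\beta)\iso\Db(X,\alpha)$ \cite[\S\S3, 4]{Yo}.

\smallskip

{\bf iv)} For an exact triangle $A\to E\to B$ with $\Ext^{\le0}(A,B)=0$ and $\Ext^{<0}(B,B)=0$ one has $d(A)+d(B)\le d(E)$ \cite[Lemma 2.7]{HMS}. In particular,
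\begin{equation}\label{eq:Mukai}
\sum\nolimits_i d(\kh^i(E))\le d(E).
\end{equation}

\smallskip

{\bf v)} Every complex projective K3 surface contains infinitely many rational curves \cite{CGL}.

\medskip

Let $(F_t)_{t\in T}$ be a flat family of $\alpha$-twisted sheaves with Mukai vector $v$ over an irreducible variety. For $t\in T$, let $I_t$ be the scheme of pairs consisting of a point $t'\in T$ and an isomorphism $F_t\iso F_{t'}$. For an integer $e\ge0$, we call the family an \emph{orbit of defect $\le e$} if $z(F_t)$ is independent of $t$ and
$$\dim T-\dim I_t\ge v^2/2-e\quad\text{for all }t\in T.$$
This is preserved by shrinking $T$ and by tensoring with a line bundle.

Since $v^2/2=d(F_t)-\dim{\rm End}(F_t)$, there are two basic examples. A single sheaf $F$ is an orbit of defect $\le d(F)$. A family over a curve with $d(F_t)=1$ and $z(F_t)$ constant, in which each isomorphism class occurs only finitely often, is an orbit of defect zero.

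\begin{lem}\label{lem:ops}
Let $(A_s)_{s\in S}$ and $(B_t)_{t\in T}$ be orbits of defect $\le e$ and $\le e'$, with $\Ext^{>0}(A_s,B_t)=0$ for all $s,t$. Then each of the following families, if non-empty, is an orbit of defect $\le e+e'$:
\begin{itemize}
\item[a)] the direct sums $A_s\oplus B_t$,
\item[b)] the kernels of all surjections $A_s\to B_t$,
\item[c)] the cokernels of all injections $A_s\to B_t$.
\end{itemize}
\end{lem}

\begin{proof}
Let $a,b$ be the Mukai vectors and put $\chi:=\dim\Hom(A_s,B_t)=-(a,b)$. Serre duality gives $\Hom(B_t,A_{s'})=\Ext^1(B_t,A_{s'})=0$ for all $t,s'$.

In a), all isomorphisms are triangular. Hence $\dim I_{(s,t)}=\dim I_s+\dim I_t+\chi$, while $(a+b)^2/2=a^2/2+b^2/2-\chi$.

In b) and c), the parameter space is open in a vector bundle of rank $\chi$ over $S\times T$. By the vanishing above, an isomorphism between two kernels (or cokernels) is induced by a unique pair of isomorphisms $A_s\iso A_{s'}$, $B_t\iso B_{t'}$ compatible with the two maps. Hence $I_{(s,t,\varphi)}\simeq I_s\times I_t$, while $(a-b)^2/2=a^2/2+b^2/2+\chi$.
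\end{proof}

If the $A_s$ are locally free, the hypothesis always holds after tensoring $B_t$ with a sufficiently ample line bundle. Orbits of vector bundles can therefore be added in such a way that the ranks, the classes $z$, and the bounds for the defects all add up. We call this their \emph{sum}.

\begin{lem}\label{lem:base}
There exists an orbit of defect zero consisting of non-zero vector bundles.
\end{lem}

\begin{proof}
Let $W_y$, $y\in Y$, be the stable sheaves with an isotropic Mukai vector as in iii). The class $z(W_y)$ is constant along rational curves in $Y$. If the general $W_y$ is locally free, use an open subset of a rational curve meeting the locally free locus. Otherwise, apply iv) to the triangle $Q[-1]\to W_y\to W_y^{\vee\vee}$, where $Q\neq0$ has finite length. As $d(Q)=\dim{\rm End}(Q)\ge1$, the bundle $W_y^{\vee\vee}$ is rigid.
\end{proof}

\begin{prop}\label{prop:orbits}
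Let $F^1,\dots,F^k$ be members of orbits of defect $\le e_1,\dots,\le e_k$, and let $\epsilon_i=\pm1$ be signs with $\sum\epsilon_i\,\rk(F^i)=0$. Then
$$\sum\epsilon_i\,z(F^i)\in S_e,\quad\text{where }e=\sum e_i.$$
\end{prop}

\begin{proof}
We first reduce to vector bundles. Given an orbit $(F_t)$, let $(A_s)$ be a sum of many copies of the orbit of Lemma \ref{lem:base}, tensored with a very negative line bundle. If $\rk(A_s)$ exceeds the dimension of all fibres of $F_t$ by at least two, the general map $A_s\to F_t$ is surjective. By Lemma \ref{lem:ops}, the kernels form an orbit with the same bound for the defect. Repeating this once yields exact sequences
$$0\to K\to A'\to A\to F_t\to0$$
with $K$ locally free and with $A,A'$ in orbits of defect zero. So we may assume that all orbits consist of vector bundles. Taking the sums of the orbits with $\epsilon_i=-1$ and of those with $\epsilon_i=1$, we are left with two orbits of bundles $(A_s)$ and $(B_t)$ of the same rank.

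Tensor $B_t$ with a sufficiently ample line bundle. Then the general map $A_s\to B_t$ is injective, and its cokernel $F$ is a twisted line bundle on a smooth curve $C$ in a fixed very ample linear system $|L|$. Write $(L.L)=2g-2$. These cokernels are simple, satisfy $v(F)^2/2=g-1$, and form an orbit of defect $\le e$. Thus they depend on at least $g-e$ moduli. The same holds for the untwisted line bundles $F^{\otimes n}\otimes L^m$ on the curves $C$, because $F\mapsto F^{\otimes n}$ is finite-to-one.

For $m\gg0$ these line bundles have degree $N>\max\{2g,e\}$, so their linear systems have dimension $N-g$. A reduced divisor of degree $N>(L.L)$ lies on at most one smooth curve in $|L|$. We obtain a subvariety of ${\rm S}^N(X)$ of dimension at least $N-e$. By Grothendieck--Riemann--Roch, all its points have class $n\,z(F)+Nc_X$. Now ii) and i) give $z(B_t)-z(A_s)=z(F)\in S_e$.
\end{proof}

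Applying the proposition to several copies of two orbits of defect zero, one of them of positive rank, we find:

\begin{cor}\label{cor:delta}
There is a unique class $\delta=\delta(X,\alpha)\in A(X)$ such that $z(F)=\rk(F)\,\delta$ for every member $F$ of every orbit of defect zero.\qed
\end{cor}

\section{Mukai vectors of rigid and semi-rigid objects}\label{sec:reduction}

The class $\delta$ can be computed from any Fourier--Mukai partner.

\begin{lem}\label{lem:points}
Let $\Psi:\Db(Y,\beta)\iso\Db(X,\alpha)$ be an equivalence and put $E_y:=\Psi(k(y))$. If $[y]=c_Y$, then $z(E_y)=\rk(E_y)\,\delta$.
\end{lem}

\begin{proof}
As $v^\CH(E_y)=\Psi^\CH([y])$, it suffices to find one point of class $c_Y$ with this property. Over a dense open subset $Y_0\subset Y$, the sheaves $\kh^i(E_y)$ form flat families (twisted by $\beta$) with $d(\kh^i(E_y))$ constant. Since $d(E_y)=1$, inequality (\ref{eq:Mukai}) shows that at most one of them is not rigid. The rigid ones satisfy $z=\rk\cdot\delta$. So we may assume that exactly one, say $F_y$, has $d(F_y)=1$.

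If $F_y\simeq F_{y'}$, then $z(E_y)=z(E_{y'})$ and hence $[y]=[y']$. The points $y$ for which the isomorphism class of $F_y$ occurs infinitely often form a constructible set. Each of them is rationally equivalent to all points of some curve. This curve meets an ample union of rational curves, so $[y]=c_Y$. By Mumford's theorem the set is not dense, and after shrinking $Y_0$ it is empty.

By v), some rational curve meets $Y_0$. Along it $z(E_y)$, and therefore $z(F_y)$, is constant. The $F_y$ thus form an orbit of defect zero, and Corollary \ref{cor:delta} applies.
\end{proof}

The following is the heart of the paper. Its proof occupies Sections \ref{sec:pencil} and \ref{sec:two}.

\begin{prop}\label{prop:main}
If $\rho(X)=1$, there is an equivalence $\Phi:\Db(X,\alpha)\iso\Db(X',\alpha')$ such that, for $[y]=c_{X'}$, the object $W=\Phi^{-1}(k(y))$ satisfies $\rk(W)\ne0$ and $z(W)=0$.
\end{prop}

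\begin{cor}\label{cor:zero}
For every twisted complex projective K3 surface, $\delta(X,\alpha)=0$.
\end{cor}

\begin{proof}
For $\rho(X)=1$, combine Lemma \ref{lem:points} with Proposition \ref{prop:main}. The general case follows by specialization, as for spherical bundles in \cite{H2}.

Let $w=(r,0,0)\in N(X,\alpha)$ be primitive with $r>0$, and let $H$ be a generic polarization for $w$. Deform $(X,H)$ in a family $\mathcal X\to T$ over a smooth curve, such that the very general fibre has Picard number one. After passing to an \'etale neighbourhood of the base point, the lift of $\alpha$ to $H^2(X,\mu_n)$ extends to $\mathcal X$, and $w$ stays a Mukai vector on all fibres. Shrinking further, the moduli spaces in iii) form a smooth projective family $\mathcal Y\to T$ with a twisted universal sheaf $\mathcal W$, see \cite[\S3]{Yo}. Consider
$$\ch_2(\mathcal W)_*\big({\rm c}_2(\mathcal Y/T)\big)+r\,{\rm c}_2(\mathcal X/T)\in\CH^2(\mathcal X).$$
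By Lemma \ref{lem:points}, its restriction to $\mathcal X_t$ is $24r\,\delta(\mathcal X_t,\alpha_t)$. This vanishes for very general $t$, and hence for all $t$ by \cite[\S20.3]{Fu}.
\end{proof}

\begin{proof}[Proof of Theorems 2 and 3]
By iii), a primitive vector of positive rank and of square $0$ or $-2$ is the Mukai vector of an orbit of defect zero. Thus $k\cdot\rk(E)$ is a signed sum of ranks of such orbits, and by Corollary \ref{cor:zero} all of them have $z=0$. Apply Proposition \ref{prop:orbits} to these orbits together with $k$ copies of each sheaf $\kh^i(E)$. With (\ref{eq:Mukai}) this gives $k\,z(E)\in S_{k\,d(E)}$, and Theorem 3 follows from i).

Theorem 2 is the case $d(E)=0$. For its last assertion, write $\mathcal A=\mathcal End(E)$ for a twisted bundle $E$ and use ${\rm c}_2(\mathcal A)=\ch_1(E)^2-2\,\rk(E)\,\ch_2(E)$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Choose $\Psi:\Db(Y,\beta)\iso\Db(X,\alpha)$ as in iii). By Lemma \ref{lem:points} and Corollary \ref{cor:zero}, the class $\Psi^\CH(c_Y)$ lies in $R(X)$. It is a unit of this ring, since its rank is non-zero. Hence the classes $\exp(L)\cdot\Psi^\CH(c_Y)$, $L\in\Pic(X)$, span $R(X)$. The same two results, applied to $\Phi\circ(L\otimes-)\circ\Psi$, show that $\Phi^\CH$ maps each of them into $R(X')$.

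In particular, $\Phi^\CH([x]-c_X)=z(\Phi(k(x)))$ for all $x\in X$. The Mukai vector of $\Phi(k(x))$ is isotropic, so this class lies in $S_1(X')$ by Theorem 3. Therefore $\Phi^\CH(S_d(X))\subset S_d(X')$. For the opposite inclusions use $\Phi^{-1}$.
\end{proof}

\begin{remark}\label{rem:unique}
No other correction term is possible. Suppose that $\delta'\in A(X)$ satisfies $z(E)-\rk(E)\,\delta'\in S_{d(E)}$ for all $E$. Apply this to the sheaves $W_y$, of rank $r$, of a two-dimensional moduli space. By Theorem 1 their classes $z(W_y)$ fill out $S_1$. So for every $x\in X$ there is an $x'$ with $[x']=[x]-r\delta'$.

The pairs $(x,x')$ form a countable union of subvarieties of $X\times X$, one of which dominates the first factor. By Mumford's theorem it is generically finite over both factors. A suitable rational curve in the first factor then yields a curve in the second, all of whose points have class $c_X-r\delta'$. This curve meets a rational curve, so $\delta'=0$.
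\end{remark}

\section{Twisted Jacobians of a pencil}\label{sec:pencil}

Assume $\Pic(X)=\ZZ H$. Let $v=(0,L,s)\in N(X,\alpha)$ be primitive, with $L$ ample and $(L.L)=2g-2>8$. The moduli space $M$ of stable twisted sheaves with Mukai vector $v$ is a projective hyperk\"ahler manifold of dimension $2g$. Let $\ke$ be a twisted universal sheaf on $M\times X$. Its Chern character is well defined up to the exponential of a rational divisor class on $M$, and we fix any choice. For $W\in\Db(X,\alpha)$ put
$$\theta_i(W):=\ch_i\big(R\pr_{M*}R\kh om(\pr_X^*W,\ke)\big)\in\CH^i(M).$$
Then $\theta_1$ induces an isometry of $v^\perp\subset N(X,\alpha)$ onto ${\rm NS}(M)$ with its Beauville--Bogomolov form. Moreover, if $\sigma$ is a symplectic form on $X$, then $\sigma_M:=\ch_2(\ke)^*\sigma$ is one on $M$. For these facts see \cite[Thm.\ 2.15, 3.6]{BM2}.

The class $f:=\theta_1(k(x))$ is the pull-back of the hyperplane class under the support map $\pi:M\to|L|$. Finally, $\ch_2(\ke)$ induces a homomorphism
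$$z_M:\CH_0(M)\to A(X),\quad[F]\mapsto z(F).$$

\begin{prop}\label{prop:pencil}
Let $P$ be a product of $g+1-i$ divisor classes on $M$.
\begin{itemize}
\item[a)] If $z(W)=0$, then $z_M(f^{g-1}P\,\theta_i(W))=0$.
\item[b)] If $i=2$, then $z_M(f^{g-1}P\,\theta_2(W))=\kappa\,z(W)$ for all $W$, where
$$\kappa\int_X\sigma\bar\sigma=\int_Mf^{g-1}P\,\sigma_M\bar\sigma_M.$$
\end{itemize}
\end{prop}

Let $R(X^m)\subset\CH^*(X^m)$ be the subring generated by the diagonals and the pull-backs of $R(X)$. By \cite{BV}, these rings are preserved by push-forward under projections. The proposition will follow from the next lemma, in which superscripts indicate the two copies of $X$.

\begin{lem}\label{lem:taut}
For all $i,j$ and every polynomial $P$ in divisor classes on $M$,
$$\Theta^{i,j}:=\pr_{X\times X*}\big(f^{g-1}P\cdot\ch_i(\ke)^{(1)}\,\ch_j(\ke)^{(2)}\big)\in R(X\times X).$$
\end{lem}

\begin{proof}
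As $(L.L)>8$, the non-integral curves have codimension at least two in $|L|$. Hence a general line $\ell\subset|L|$ parametrizes a family $\kc\to\ell$ of integral curves. The variety $M_\ell:=\pi^{-1}(\ell)$ is smooth and has class $f^{g-1}$. Its fibres are isomorphic to compactified Jacobians, which are irreducible by \cite{AIK}.

We compare $M_\ell$ with the untwisted relative compactified Jacobian $\bar J\to\ell$ of degree zero. This is also smooth, and it has a universal sheaf, since the base points of the pencil give sections.

\smallskip

{\it Step 1: Normalization.} Let $Y$ be smooth and projective, and let $\gamma=\sum\gamma_k\in\CH^*(Y\times X)$ be a class with $\gamma_0=0$ and with $\gamma_1-L$ pulled back from $Y$. Put
$$\lambda:=\frac{\pr_{Y*}(\gamma_2\cdot L)}{(L.L)}\in\CH^1(Y),\qquad\bar\gamma:=\gamma\cdot\exp(-\lambda),$$
and consider the divisor classes $D_1:=\pr_{Y*}(\bar\gamma_1\cdot c_X)$ and $D_2:=\pr_{Y*}(\bar\gamma_3)$. For fixed $i,j$ and a fixed polynomial $Q$ define
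$$\Theta(Y,\gamma):=\pr_{X\times X*}\big(Q(D_1,D_2)\cdot\bar\gamma_i^{(1)}\,\bar\gamma_j^{(2)}\big).$$
Multiplying $\gamma$ by the exponential of a divisor class from $Y$ does not change $\bar\gamma$. Pulling back along a generically finite morphism $Y'\to Y$ multiplies $\Theta(Y,\gamma)$ by its degree.

Write the degree of the twisted line bundles parametrized by $M$ as $a\,(L.L)$, with $a\in\QQ$, and let $\gamma_M:=\ch(\ke)\exp(-aL)$. For this class, $\theta_1(v^\perp)$ is contained in the span of $D_1$ and $D_2$, which is therefore all of $\CH^1(M)$. In particular $P$ and $\lambda$ are polynomials in $D_1,D_2$. It thus suffices to prove $\Theta(M_\ell,\gamma_M)\in R(X\times X)$ for all $Q,i,j$.

\smallskip

{\it Step 2: Removing the twist.} Let $\gamma_J$ be the Chern character of the universal sheaf on $\bar J\times X$. We claim that
\begin{equation}\label{eq:untwist}
\Theta(M_\ell,\gamma_M)=\Theta(\bar J,\gamma_J).
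\end{equation}
The sheaves which are not invertible on their support form a subset of codimension at least two in $M_\ell$. A general complete intersection curve $B\subset M_\ell$ avoids it and is finite over $\ell$, say of degree $b$. Since ${\rm Br}(B)=0$, the restriction of $\ke$ yields an $\alpha$-twisted line bundle $\Lambda$ on $\kc\times_\ell B$. Its $n$-th power is untwisted, and we put
$$\nu:=\tfrac1n{\rm c}_1(\Lambda^{\otimes n})-aL\in\Pic(\kc\times_\ell B)\otimes\QQ.$$
This class has degree zero on the fibres.

Let $Y$ be a resolution of $\bar J\times_\ell B$. Let $\iota:Y\times_\ell\kc\hookrightarrow Y\times X$ be the inclusion and $\kf$ the pull-back of the universal sheaf to $Y\times_\ell\kc$. Using the Riemann--Roch map $\tau$ of \cite[Thm.\ 18.3]{Fu}, define
$$\gamma(m):=\iota_*\big(\exp(m\nu)\cap\tau(\kf)\big)\cdot\td(Y\times X)^{-1}.$$
Then $m\mapsto\Theta(Y,\gamma(m))$ is a polynomial with coefficients in $\CH^*(X\times X)$.

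If $m$ is sufficiently divisible, $m\nu$ is the class of a line bundle $N$ of fibre degree zero, and $\gamma(m)=\ch(\iota_*(\kf\otimes N))$. Tensoring with $N$ is an automorphism of $\bar J\times_\ell B$, so the family $\kf\otimes N$ defines a morphism $Y\to\bar J$ of degree $b$. Hence $\Theta(Y,\gamma(m))=b\,\Theta(\bar J,\gamma_J)$ for infinitely many $m$, and so for all $m$.

On the other hand, $\gamma(1)=\ch(\iota_*(\kf\otimes\Lambda))\exp(-aL)$. To see this, apply Riemann--Roch after tensoring with the dual of an $\alpha$-twisted bundle on $X$. The twisted family $\kf\otimes\Lambda$ defines a morphism $Y\to M_\ell$, again of degree $b$. Thus $\Theta(Y,\gamma(1))=b\,\Theta(M_\ell,\gamma_M)$, which proves (\ref{eq:untwist}).

\smallskip

{\it Step 3: The untwisted case.} Let $d:=2(L.L)$. The map $(C,\xi)\mapsto I_{\xi/C}\otimes L^2$ makes ${\rm Hilb}^d(\kc/\ell)$ a $\PP^{d-g}$-bundle over $\bar J$, see \cite{AK}. In $X^{[d]}\times\ell$ this Hilbert scheme is the zero locus, of the expected dimension, of a section of $L^{[d]}\boxtimes\ko(1)$. Up to a line bundle from the base, the pull-back of $\gamma_J$ is the restriction of
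$$\gamma:=\big(\ch(I_{\mathcal Z})-\ch(\ko(-\kc))\big)\exp(2L)\in\CH^*(X^{[d]}\times\ell\times X),$$
where $\mathcal Z$ is the universal subscheme. The class $h:={\rm c}_1((L^k)^{[d]})$ is ample for $k\gg0$. So $\Theta(\bar J,\gamma_J)$ is a rational multiple of
$$\pr_{X\times X*}\big(h^{d-g}\,{\rm c}_d(L^{[d]}\boxtimes\ko(1))\,Q(D_1,D_2)\,\bar\gamma_i^{(1)}\,\bar\gamma_j^{(2)}\big).$$
Apply Grothendieck--Riemann--Roch and integrate over $\ell$. This exhibits the class as the push-forward from some $X^{[d]}\times X^m$ of a polynomial in pull-backs of the classes $\ch_k(I_{\mathcal Z})$ and of $R(X)$. The push-forward of any such polynomial to $X^m$ lies in $R(X^m)$. This is the recursion of Ellingsrud--G\"ottsche--Lehn \cite{EGL}, in the form for Chow groups given by Voisin \cite[Prop.\ 2.6]{V1}. Projecting to $X\times X$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pencil}]
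Write $\ch(W)^\vee\td(X)=\xi_0+\xi_1+\xi_2+z(W)$ with $\xi_k\in R(X)\cap\CH^k(X)$. By Grothendieck--Riemann--Roch, the correspondence $\ch_2(\ke)$ maps the zero-cycle $f^{g-1}P\,\theta_i(W)$ to
$$\sum\nolimits_k\Theta^{i+2-k,2}_*(\xi_k)+\Theta^{i,2}_*(z(W)).$$
By Lemma \ref{lem:taut} the first sum lies in $R(X)$, which proves a).

For $i=2$ the class $\Theta^{2,2}\in R(X\times X)$ has codimension two. It is therefore the sum of a multiple $\kappa\,[\Delta]$ of the diagonal and of exterior products. The latter act trivially on $A(X)$ and on $H^{2,0}(X)$. So $\Theta^{2,2}$ acts on both as multiplication by $\kappa$, and evaluating on $\sigma$ and $\bar\sigma$ gives b).
\end{proof}

The device of keeping two copies of the surface in the recursion, and detecting the coefficient of the diagonal by a holomorphic two-form, also appears in \cite{OAI}.

\section{Two Lagrangian fibrations: Proof of Proposition \ref{prop:main}}\label{sec:two}

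We keep the assumption $\Pic(X)=\ZZ H$, so that $N:=N(X,\alpha)$ has signature $(2,1)$. Let $p=(0,0,1)$ be the Mukai vector of a point. The first task is to find a vector $v$ for which wall-crossing affects only subsets of codimension at least three.

\begin{lem}\label{lem:lattice}
There is a primitive $v=(0,L,s)\in N$, with $L$ ample and $v^2>64$, such that no $a\in N$ satisfies
\begin{equation}\label{eq:bad}
a^2=-2,\ \ |(a,v)|<8\qquad\text{or}\qquad a^2=0,\ \ 0<|(a,v)|<8.
\end{equation}
\end{lem}

\begin{proof}
Choose a basis $p,u,w$ of $N$ such that $p,u$ is a basis of $p^\perp$ and $u$ has ample first Chern class. Let $k>8$ be a prime not dividing $u^2\cdot(w,p)$. We show that, for large $k$, one of the vectors $v=ku+jp$ with $0<j<k$ will do.

Suppose that $a=xp+yu+tw$ satisfies (\ref{eq:bad}), and put $\epsilon:=a^2$ and
$$c:=(a,v)=k\big(y\,u^2+t\,(w,u)\big)+j\,t\,(w,p).$$
Modulo $t$ we have $\epsilon\equiv y^2u^2$ and $c\equiv ky\,u^2$. Hence $t$ divides $c^2-\epsilon k^2u^2$, which is a positive integer of size $O(k^2)$. By the divisor bound there are only $O(\sqrt k)$ possible triples $(\epsilon,c,t)$.

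Each triple occurs for at most two values of $j$. If $k\nmid t$, then $c\equiv jt\,(w,p)\bmod k$ determines $j$. If $k\mid t$, then $k\mid c$, so $c=0$ and $\epsilon=-2$. Now $y^2u^2\equiv-2\bmod k$ leaves at most two residues for $y$, both non-zero. Dividing the equation $c=0$ by $k$ gives $y\,u^2+j\,(t/k)(w,p)\equiv0\bmod k$, so each residue determines at most one $j$. Thus only $O(\sqrt k)$ values of $j$ are excluded.
\end{proof}

Fix such a $v$, and let $M$ and $g$ be as in Section \ref{sec:pencil}. The hyperbolic plane $v^\perp\otimes\QQ$ is spanned by $p$ and $\exp(\beta)$, where $\beta:=sL/(L.L)$. Let $p'\in N$ be the primitive positive multiple of $\exp(\beta)$.

As $v^\perp$ contains no class of square $-2$, the standard stability conditions $\sigma_t:=\sigma_{\beta,tH}$ exist for all $t>0$, see \cite[\S6]{Br} and \cite[\S3.1]{HMS}. The central charge $Z_t$ is the pairing with $\exp(\beta+itH)$, and
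\begin{equation}\label{eq:charge}
{\rm Re}\exp(\beta+itH)=\exp(\beta)-\tfrac12t^2(H.H)\,p,\qquad{\rm Im}\exp(\beta+itH)\in\mathbb R_{>0}\cdot v.
\end{equation}
We call $t$ a \emph{wall} if some $a\in N$ with $a^2\ge-2$ and $0<(a,v)<v^2$ has ${\rm Re}\,Z_t(a)=0$.

There are only finitely many walls. Indeed, write such a class as $a=\lambda v+x\exp(\beta)+yp$. Then $0<\lambda<1$, and $x,y$ have bounded denominators. The conditions give $y=\frac12t^2(H.H)\,x$ and $2xy\le v^2+2$, and $x\ne0$ because $v$ is primitive. This leaves finitely many pairs $(x,y)$.

If $t$ is not a wall, the moduli space $M_t$ of $\sigma_t$-stable objects with Mukai vector $v$ is a projective hyperk\"ahler manifold of dimension $2g$ \cite[Thm.\ 2.15]{BM2}. In the large volume limit $t\gg0$ it equals $M$, see \cite[\S14]{Br} and \cite[\S11]{BM2}. Put $M':=M_t$ for $0<t\ll1$.

\begin{lem}\label{lem:partner}
There is an equivalence $\Phi:\Db(X,\alpha)\iso\Db(X',\alpha')$ which maps $\pm p'$ to the class of a point and identifies $M'$ with a moduli space of stable one-dimensional sheaves on $(X',\alpha')$.
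\end{lem}

\begin{proof}
Since $Z_t(p')$ is real, the stable factors of a $\sigma_t$-semistable object of class $p'$ have classes in $v^\perp$. These have non-negative square and lie in the same half of the closed positive cone of this plane. As $p'$ is primitive and isotropic, there is only one factor.

The moduli space $X'$ of $\sigma_t$-stable objects of class $p'$ is therefore independent of $t$. It is a K3 surface, and its twisted universal family gives an equivalence $\Phi$, see \cite[\S\S6, 7]{BM1}. All skyscraper sheaves on $X'$ are $\Phi(\sigma_t)$-stable of the same phase. By \cite[Prop.\ 10.3]{Br} and \cite[\S3.1]{HMS}, $\Phi(\sigma_t)$ is then a standard stability condition $\sigma_{\beta',\omega'}$, up to the action of $\widetilde{\rm GL}{}^+_2(\mathbb R)$.

Compare (\ref{eq:charge}) with its analogue on $X'$, in which the two isotropic lines of $v^\perp$ are interchanged. One finds that $\exp(\beta')$ is proportional to $\Phi(p)$, so that $\beta'$ is constant, and that $\omega'$ is $1/t$ times a fixed ample class. Thus $t\to0$ is a large volume limit on $X'$. The vector $\Phi(v)$ has rank zero, and composing $\Phi$ with a shift gives the assertion.
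\end{proof}

\begin{lem}\label{lem:codim}
The objects which are $\sigma_t$-stable for all $t$ form a common open subset $U$ of $M$ and $M'$. Its complement has codimension at least three in both.
\end{lem}

\begin{proof}
Let $t_0$ be a wall and let $t\ne t_0$ be close to it. Let $Y\subset M_t$ be an irreducible component, of codimension $c$, of the closed set of strictly $\sigma_{t_0}$-semistable objects. It suffices to show $c\ge3$.

Iterated extensions of stable objects are parametrized by countably many varieties. Hence $Y$ is dominated by a smooth variety over which the objects have Jordan--H\"older filtrations in a family. Let $a_1,\dots,a_m$, $m\ge2$, be the classes of the factors. The two-form induced by a family of objects is given by its second Chern character, so it is additive in exact triangles, cf.\ \cite[\S10.3]{HL}. The form induced by the $i$-th factor has rank at most $a_i^2+2$. The restriction of the symplectic form of $M_t$ to $Y$ has rank at least $v^2+2-2c$. Therefore
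\begin{equation}\label{eq:rank}
v^2+2-2c\le\sum(a_i^2+2).
\end{equation}

Put $x_i:=(a_i,v)>0$, so that $\sum x_i=v^2$. The class $a_i-(x_i/v^2)\,v$ lies in $\ker Z_{t_0}$, which is negative definite. Hence $-2\le a_i^2\le x_i^2/v^2$. If $x_i<8$, this would force $a_i^2\in\{0,-2\}$, contrary to Lemma \ref{lem:lattice}. So $8\le x_i\le v^2-8$ and
$$x_i-a_i^2\ge x_i(v^2-x_i)/v^2\ge4.$$
Now (\ref{eq:rank}) gives $2c\ge2+\sum(x_i-a_i^2-2)\ge2+2m\ge6$.
\end{proof}

By a theorem of Rie\ss\ \cite[Thm.\ 3.2]{Ri}, there is a correspondence $Z\subset M\times M'$ which induces an isomorphism of graded rings
$$Z_*:\CH^*(M)\iso\CH^*(M').$$
We recall its construction, which goes back to \cite[\S4]{H1}. One deforms $M$ and $M'$ over a curve to two families which are isomorphic away from the central fibres, and $Z$ is the limit of the graphs. The isomorphism is defined by the sections of a line bundle deforming a very ample line bundle on $M'$. It therefore extends to an isomorphism between neighbourhoods of $U$. So $Z$ restricts to the diagonal of $U$ on both $U\times M'$ and $M\times U$. This has two consequences:
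\begin{itemize}
\item for $i\le2$, the map $Z_*$ is the identification $\CH^i(M)=\CH^i(U)=\CH^i(M')$ given by Lemma \ref{lem:codim};
\item $Z_*[F]=[F]$ for all points $F\in U$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $\Phi$ be as in Lemma \ref{lem:partner}. Choose points with $[x]=c_X$ and $[y]=c_{X'}$, and put $W:=\Phi^{-1}(k(y))$. Then $v(W)=\pm p'$ has non-zero rank. On $M$ consider the divisor classes $f=\theta_1(k(x))$ and $f':=\theta_1(W)$, and the zero-cycles
$$\zeta_0:=f^g\,f'^{\,g},\qquad\zeta:=f^{g-1}\,f'^{\,g-1}\,\theta_2(W).$$
The classes $f$ and $f'$ are isotropic and not orthogonal to each other, because the same holds for $p$ and $p'$. The Fujiki relation therefore gives
$$\deg\zeta_0\ne0\qquad\text{and}\qquad\int_Mf^{g-1}f'^{\,g-1}\sigma_M\bar\sigma_M\ne0.$$
Proposition \ref{prop:pencil} for $(X,\alpha)$, applied to $k(x)$ and to $W$, yields
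\begin{equation}\label{eq:first}
z_M(\zeta_0)=0\qquad\text{and}\qquad z_M(\zeta)=\kappa\,z(W)\ \text{ with }\kappa\ne0.
\end{equation}

Now regard $M'$ as a moduli space of one-dimensional sheaves on $(X',\alpha')$. It satisfies the assumptions of Section \ref{sec:pencil}, since $\rho(X')=1$ and $v^2>8$. Let $\theta'_i$ and $z_{M'}:\CH_0(M')\to A(X')$ be the associated maps. Over $U$ the twisted universal sheaf of $M'$ is $\Phi(\ke)$, and we choose its Chern character accordingly. Then $\theta_i(W)$ and $\theta'_i(k(y))$ agree on $U$, so that
$$Z_*f'=\theta_1'(k(y))\qquad\text{and}\qquad Z_*\theta_2(W)=\theta'_2(k(y)).$$
The first of these is the class of the support map of $M'$. Since $Z_*$ is multiplicative and $z(k(y))=0$, Proposition \ref{prop:pencil}, a) for $(X',\alpha')$ yields
\begin{equation}\label{eq:second}
z_{M'}(Z_*\zeta_0)=0\qquad\text{and}\qquad z_{M'}(Z_*\zeta)=0.
\end{equation}

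Zero-cycles of degree zero on $M$ are spanned by differences $[F_1]-[F_2]$ of points of $U$. For these, $z(F_1)-z(F_2)=v^\CH(F_1)-v^\CH(F_2)$. Hence $z_{M'}\circ Z_*=\Phi^\CH\circ z_M$ in degree zero. Apply this to $\zeta-(\deg\zeta/\deg\zeta_0)\,\zeta_0$. By (\ref{eq:first}) and (\ref{eq:second}) we obtain $\kappa\,\Phi^\CH(z(W))=0$, and so $z(W)=0$.
\end{proof}

\end{document}
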